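\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\Var{\operatorname{Var}}

\begin{document}

\title[$\beta$-transformations with subexponential expansion]{Time-dependent $\beta$-transformations with subexponential expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Time-dependent dynamical system, $\beta$-transformation, Cantor real base, memory loss, tail sigma-algebra, odometer, unique ergodicity}

\thanks{2020 {\it Mathematics Subject Classification.} 37C60; 37A25, 37E05, 11K55, 11A63}

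\begin{abstract}
We determine how much total expansion forces an arbitrary sequence of $\beta$-transformations to lose memory. Write $\lambda_n=n^{-1}\log(\beta_1\cdots\beta_n)$. We prove that the tail sigma-algebra is trivial if $\sum_n(\lambda_n/\log n)^{3/2}=\infty$, and that it consists of fewer than $q$ atoms if the series with exponent $1+1/q$ diverges. No weaker lower bound on the growth suffices. We also obtain a rate of memory loss which depends on $n$ and $\lambda_n$ alone and is optimal up to a constant in the exponent. The same series bound the number of ergodic measures of the odometer of an integer numeration system.
\end{abstract}

\maketitle


\section{Introduction}

A time-dependent dynamical system usually has no invariant measure, and the role of mixing is taken over by loss of memory: any two initial densities should become indistinguishable as they evolve. This has been proved for sequences of maps under uniform expansion assumptions~\cite{LY96,CR,OSY,Cui}, for random compositions which expand on average~\cite{Buzzi,CL}, and for intermittent maps with full branches~\cite{AHNTV,KL}. These results leave open how little expansion is really needed when the maps are not Markov and their order is arbitrary. In this paper we settle that question for $\beta$-transformations. We first describe the model and its arithmetic counterpart, and then state the results.

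\medskip
\noindent{\bf Notation and conventions.} The Lebesgue measure of a set $A$ is $|A|$, and $\|\cdot\|_1$ is the corresponding $L^1$ norm. We write $\cB$ for the Borel sigma-algebra of $[0,1)$, and $\Var(f)$ for the total variation of~$f$ on $[0,1)$. For $x\ge0$ and $a>0$, we set $x\bmod a=x-a\lfloor x/a\rfloor$. The letters $C$ and $c$ stand for positive constants which may vary between formulas.

\subsection{Sequences of $\beta$-transformations}

Let $\beta=(\beta_n)_{n\ge1}$ be any sequence of real numbers $\beta_n>1$. On $[0,1)$ define
\[
T_n(x)=\beta_nx\bmod 1 \quad\text{and}\quad \widetilde T_n=T_n\circ\dots\circ T_1 .
\]
These maps generate the greedy expansion of $x$ in the Cantor real base $\beta$; see~\cite{CC}, and~\cite{CCD} for the ergodic theory of periodic bases. We measure the accumulated expansion by
\[
s_n=\log(\beta_1\cdots\beta_n)\quad\text{and}\quad \lambda_n=s_n/n .
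\]

Let $\widetilde\cL_n$ be the transfer operator of $\widetilde T_n$ with respect to the Lebesgue measure. The sequence \emph{loses memory} if $\|\widetilde\cL_nf\|_1\to0$ for every $f\in L^1$ with $\int f\,dx=0$. Its \emph{tail sigma-algebra} is $\bigcap_n\widetilde T_n^{-1}\cB$. We denote by
\[
N(\beta)\in\{1,2,\dots,\infty\}
\]
the supremum of the number of disjoint tail sets of positive measure. Since $\|\widetilde\cL_nf\|_1=\|E(f\,|\,\widetilde T_n^{-1}\cB)\|_1$, the reverse martingale theorem shows that memory is lost if and only if $N(\beta)=1$. In other words, memory loss is Kolmogorov's zero--one law for the digits. For a constant sequence it holds by the classical work of R\'enyi~\cite{Renyi} and Rokhlin~\cite{Rokhlin}.

\subsection{Odometers of numeration systems}

Let $G=(G_n)_{n\ge0}$ be a strictly increasing sequence of integers with $G_0=1$. The greedy algorithm expands an integer by reducing it successively modulo $\dots,G_2,G_1,G_0$. The remainders form a point of the compact space
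\[
\cK_G=\bigl\{(X_n)_{n\ge0}\,:\,X_n\in\{0,\dots,G_n-1\},\ X_n=X_{n+1}\bmod G_n\bigr\},
\]
and the nonnegative integers correspond to the eventually constant sequences. Addition of one extends to the \emph{odometer} $\tau:\cK_G\to\cK_G$ of Grabner, Liardet and Tichy~\cite{GLT}:
\begin{equation}\label{eq:odometer}
X_n(\tau x)=
\begin{cases}
0 & \text{if $X_j(x)=G_j-1$ for some $j\ge n$,}\\
X_n(x)+1 & \text{otherwise.}
\end{cases}
\end{equation}
This is a Borel map, in general discontinuous. We write $N(G)$ for the number of its ergodic invariant probability measures.

\subsection{Main theorems}

For an integer $q\ge2$ and a positive nondecreasing sequence $\sigma=(\sigma_n)_{n\ge1}$, set
\[
\Sigma_q(\sigma)=\sum_{n=2}^\infty\left(\frac{\sigma_n}{n\log n}\right)^{1+\frac1q}.
\]

\begin{thm}\label{thm:main}
Let $q\ge2$ be an integer.
\begin{enumerate}[(i)]
\item If $\Sigma_q(s)=\infty$, then $N(\beta)<q$. In particular, memory is lost whenever
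\[
\sum_{n=2}^\infty\left(\frac{\lambda_n}{\log n}\right)^{3/2}=\infty .
\]
\item If $\sigma$ is positive and nondecreasing with $\Sigma_q(\sigma)<\infty$, then there is a sequence $\beta$ in $(1,2]$ such that $s_n\ge\sigma_n$ for all large $n$ and $N(\beta)\ge q$.
\end{enumerate}
\end{thm}

Part (i) assumes no regularity of the slopes, which may accumulate both at $1$ and at~$\infty$. The bound $s_n\ge c(n\log n)^{1/3}$ guarantees memory loss, whereas $s_n\ge n^{1/3}(\log n)^{1/3-\varepsilon}$ does not, for any $\varepsilon>0$. Below this threshold the number of atoms increases in steps. If $\limsup_n n^{-\theta}s_n>0$ for some $\theta>0$, then
\[
N(\beta)\le\max\bigl(1,\lfloor1/\theta\rfloor-1\bigr)
\]
by part (i) and Lemma~\ref{lem:series}(a) below. By part (ii), this bound is attained for every $\theta$.

The second theorem concerns finite times. Define
\[
R(\lambda)=\frac{\lambda^{3/2}}{(1+\lambda)^{1/2}\bigl(\log(2+1/\lambda)\bigr)^{3/2}},\qquad\lambda>0 .
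\]
This function is comparable to $(\lambda/|\log\lambda|)^{3/2}$ for small $\lambda$ and to $\lambda$ for large $\lambda$.

\begin{thm}\label{thm:rate}
There are absolute constants $C_0,c_0,C_1>0$ with the following properties.
\begin{enumerate}[(i)]
\item For all $n\ge1$, all $\beta_1,\dots,\beta_n>1$ and all $f$ of bounded variation with $\int f\,dx=0$,
\[
\|\widetilde\cL_nf\|_1\le C_0\Var(f)\,e^{-c_0nR(\lambda_n)} .
\]
\item For arbitrarily small, and for arbitrarily large, values of $\lambda$ there are a periodic sequence $\beta$ and a nonzero $f$ as above such that
\[
\lambda_n=\lambda\quad\text{and}\quad\|\widetilde\cL_nf\|_1\ge e^{-C_1nR(\lambda)}\|f\|_1
\]
for all multiples $n$ of the period.
\end{enumerate}
\end{thm}

The series $\Sigma_q$ also govern odometers.

\begin{thm}\label{thm:odometer}
Let $q\ge2$ be an integer, and consider sequences $G$ satisfying
\begin{equation}\label{eq:gamma}
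\sum_{n}G_n^{-\gamma}<\infty\quad\text{for some $\gamma\in(0,1)$.}
\end{equation}
\begin{enumerate}[(i)]
\item If $\Sigma_q(\log G)=\infty$, then $1\le N(G)<q$. In particular, the odometer is uniquely ergodic if $\Sigma_2(\log G)=\infty$.
\item If $\sigma$ is positive and nondecreasing with $\Sigma_q(\sigma)<\infty$, then there is such a sequence $G$ with $\log G_n\ge\sigma_n$ for all large $n$ and $N(G)\ge q$.
\end{enumerate}
\end{thm}

Theorems~\ref{thm:main} and~\ref{thm:odometer} identify exactly which lower bounds on the growth force their conclusions. We do not claim that divergence of the series is necessary for an individual sequence.

The closest earlier results on deterministic sequences are those of Conze and Raugi~\cite{CR} for $\beta$-transformations and of Cui~\cite{Cui} for the piecewise convex maps of Lasota and Yorke~\cite{LY82}. Both require the slope at the origin to be bounded away from $1$. Recently, Cui and Lepp\"anen~\cite{CL} replaced this requirement, for independent and identically distributed convex maps, by $E(1/T'(0))<1$. The papers~\cite{Cui,CL} allow nonlinear branches, which we do not. However, in all three works the expansion is exponential, so the transitions of Theorem~\ref{thm:main} lie outside their range.

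Invariant measures of odometers were studied by Barat, Downarowicz and Liardet~\cite{BDL}, who showed that uniqueness can fail, and by Barat and Grabner~\cite{BG}. Their criteria for uniqueness involve the combinatorics of $G$ or the quantity $G_n\sum_{j\ge n}G_j^{-1}$, which tends to infinity whenever $G_{n+1}/G_n\to1$. Theorem~\ref{thm:odometer} uses only lower bounds on the terms $G_n$.

Two ingredients of our proof are borrowed. The invariant cone of nonincreasing densities goes back to~\cite{LY82}. Coupling such densities by subtracting constants is the method of~\cite{Cui,CL}, and as in~\cite{CL} we follow both the mass and the height of what remains. The new ingredient is Theorem~\ref{thm:loss}. It shows that if, among $q$ such remainders, no two are ever bounded away from zero at the same time, then a fraction of order at least $\ell^{-1/q}$ of their mass is lost over a suitably chosen period of $\ell$ steps.

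\medskip
\noindent{\bf Organization of the paper.} Section~\ref{sec:preliminaries} rescales the dynamics and collects some elementary facts. Section~\ref{sec:loss} contains the central estimate. The examples which prove part (ii) of each theorem are constructed in Section~\ref{sec:examples}. Part (i) of each theorem is proved in Section~\ref{sec:proofs}.


\section{Preliminaries}\label{sec:preliminaries}

A \emph{scale} is a finite or infinite sequence $a_0>a_1>\dots>0$. It determines the maps
\[
\pi_n:[0,a_{n-1})\to[0,a_n):x\mapsto x\bmod a_n\quad\text{and}\quad\Pi_n=\pi_n\circ\dots\circ\pi_1 .
\]
Functions are extended by zero to the right of their domains. The transfer operator of $\pi_n$ is then given pointwise by
\[
P_nh(x)=\sum_{k\ge0}h(x+ka_n),\qquad x\in[0,a_n).
\]
To a sequence $\beta$ we attach the scale $a_0=1$, $a_n=e^{-s_n}$. Then $\Pi_n=a_n\widetilde T_n$. Hence $\Pi_n$ and $\widetilde T_n$ generate the same sigma-algebra, and $\|\widetilde\cL_nf\|_1=\|P_n\cdots P_1f\|_1$.

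A scale is \emph{fine} if $a_{n-1}\le2a_n$ for all $n$. Any scale can be made fine by inserting, for each $n$, those numbers $2^ia_n$, $i\ge1$, which are smaller than $a_{n-1}$. We call the result its \emph{refinement}. Since $(x\bmod 2a)\bmod a=x\bmod a$, refining merely factorizes each map $\pi_n$. The term $a_n$ receives a new index $n'$ satisfying
\begin{equation}\label{eq:refine}
n\le n'\le n+2\log(a_0/a_n).
\end{equation}

We need two facts about series.

\begin{lem}\label{lem:series}
Let $\sigma$ be positive and nondecreasing with $\Sigma_q(\sigma)<\infty$.
\begin{enumerate}[(a)]
\item We have $\sigma_n=O(n^{1/(q+1)}\log n)$ and $\sum_{m\ge1}2^{-m/q}(\sigma_{2^m}/m)^{1+1/q}<\infty$.
\item If $s_n=\sigma_{n'}$ for increasing indices $n'$ with $n\le n'\le n+2s_n$, then $\Sigma_q(s)<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
By monotonicity, the terms of $\Sigma_q(\sigma)$ with index in $[n,2n)$ add up to at least $cn^{-1/q}(\sigma_n/\log n)^{1+1/q}$. This gives (a). In (b) we therefore have $n'\le n+o(n')$. Thus $n'\le2n$ and $s_n\le\sigma_{2n}$ for large $n$, and the claim follows.
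\end{proof}

\begin{lem}\label{lem:Carleman}
Let $\ell_1,\ell_2,\dots$ be a finite or infinite sequence of positive integers, and let $k(n)$ be the largest $k\ge0$ with $\ell_1+\dots+\ell_k\le n$. Then
\[
\sum_{n\ge1}\left(\frac{k(n)}n\right)^{1+\frac1q}\le2e(q+1)\sum_j\ell_j^{-1/q}.
\]
\end{lem}

\begin{proof}
We have $k^{1+1/q}\le2\sum_{j\le k}j^{1/q}$ and $\sum_{n\ge L}n^{-1-1/q}\le(q+1)L^{-1/q}$. Exchanging the order of summation, we bound the left side by
\[
2(q+1)\sum_j\left(\frac j{\ell_1+\dots+\ell_j}\right)^{1/q}\le2(q+1)\sum_j\bigl(\ell_1^{-1/q}\cdots\ell_j^{-1/q}\bigr)^{1/j}.
\]
Now apply Carleman's inequality $\sum_j(y_1\cdots y_j)^{1/j}\le e\sum_jy_j$, valid for all $y_j\ge0$.
\end{proof}

The next lemma is essentially known from~\cite{BDL,BG}; we include the short proof. Let $\nu_L$ denote the uniform distribution on the integers $0,\dots,L-1$, viewed as points of $\cK_G$.

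\begin{lem}\label{lem:invariant}
Suppose $\sum_nG_n^{-1}<\infty$.
\begin{enumerate}[(a)]
\item If $\mu$ is a $\tau$-invariant probability measure, then $\mu(X_n=k)$ is nonincreasing in $k$, and $\mu(X_n=0)\le\sum_{j\ge n}G_j^{-1}$.
\item Every weak limit point of $\nu_L$ as $L\to\infty$ is $\tau$-invariant.
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{eq:odometer}, $\tau^{-1}\{X_n=k\}\subset\{X_n=k-1\}$ for $k\ge1$. This proves the monotonicity, which implies $\mu(X_j=G_j-1)\le G_j^{-1}$. Since $\tau^{-1}\{X_n=0\}=\bigcup_{j\ge n}\{X_j=G_j-1\}$, part (a) follows.

An integer with $X_j=k\ge1$ has a predecessor with $X_j=k-1$. Hence the bound $G_j^{-1}$ on the measure of the clopen set $\{X_j=G_j-1\}$ also holds for every $\nu_L$, and for every limit point $\nu$. Let $B=\{X_n=k\}$ and $m\ge n$. Outside $\bigcup_{j>m}\{X_j=G_j-1\}$, the set $\tau^{-1}B$ agrees with a clopen set. The exceptional set has measure at most $\sum_{j>m}G_j^{-1}$ for all the measures involved. Letting $m\to\infty$, we see that $\nu_L(\tau^{-1}B)\to\nu(\tau^{-1}B)$ along the subsequence defining $\nu$. Finally $|\nu_L(\tau^{-1}B)-\nu_L(B)|\le1/L$, so $\nu(\tau^{-1}B)=\nu(B)$. Such sets $B$ determine a measure.
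\end{proof}


\section{Nonincreasing densities and loss of mass}\label{sec:loss}

Fix a scale. Let $\cC_n$ be the cone of bounded, nonnegative, nonincreasing functions on $[0,a_n)$. The operator $P_n$ maps $\cC_{n-1}$ into $\cC_n$. For $h\in\cC_n$ we call $\int h\,dx$ the \emph{mass}, $h(0)$ the \emph{height}, and $\inf_{[0,a_n)}h=h(a_n-)$ the \emph{floor} of $h$. All three are additive and positively homogeneous on the cone.

A \emph{thinned orbit} is a sequence $h_n\in\cC_n$ such that
\[
h_n=P_nh_{n-1}-\kappa_n\quad\text{on $[0,a_n)$}
\]
for some constants $\kappa_n\ge0$. We write $M_n$, $Z_n$ and $\varphi_n$ for the mass, height and floor of $h_n$. Since $P_nh_{n-1}\ge h_{n-1}$ on $[0,a_n)$, we have
\begin{equation}\label{eq:step}
M_{n-1}-M_n=\kappa_na_n\quad\text{and}\quad\varphi_n\ge\varphi_{n-1}-\kappa_n .
\end{equation}
Thus the floor can be lowered only by giving up mass. In the other direction, the past floors control the present height and mass.

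\begin{lem}\label{lem:layers}
Set $r_{n,n}=a_n$ and $r_{j,n}=\min(a_n,a_j-a_{j+1})$ for $j<n$. For every thinned orbit and all $t\le n$,
\[
Z_n\le Z_t+\sum_{t<j\le n}\varphi_j\quad\text{and}\quad M_n\le Z_ta_n+\sum_{t<j\le n}\varphi_jr_{j,n}.
\]
\end{lem}

\begin{proof}
For $h\in\cC_{n-1}$, let $Q_nh\in\cC_n$ be $P_nh$ minus its floor. The map $Q_n$ is additive and positively homogeneous, and does not increase mass. It does not increase height either, because
\[
Q_nh(0)=\sum_{k\ge0}\bigl[h(ka_n)-h((k+1)a_n-)\bigr]\le h(0).
\]
Iterating the identity $h_n=Q_nh_{n-1}+\varphi_n1_{[0,a_n)}$ gives
\[
h_n=Q_n\cdots Q_{t+1}h_t+\sum_{t<j\le n}\varphi_j\,Q_n\cdots Q_{j+1}1_{[0,a_j)} .
\]
The first term has height at most $Z_t$, and hence mass at most $Z_ta_n$. The function $Q_n\cdots Q_{j+1}1_{[0,a_j)}$ has height at most $1$, and hence mass at most $a_n$. For $j<n$ its mass is also at most $a_j-a_{j+1}$, since the floor of $P_{j+1}1_{[0,a_j)}$ is at least $1$.
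\end{proof}

We now consider $q\ge2$ thinned orbits $h^1,\dots,h^q$, and call the superscript the \emph{color}. From here on, symbols without a superscript refer to the sum $h^1+\dots+h^q$, which is again a thinned orbit.

\begin{defn}
The thinned orbits $h^1,\dots,h^q$ form a \emph{separated family} if the scale is fine and
\begin{itemize}
\item[(S1)] for each $n\ge1$, at most one of the floors $\varphi_n^1,\dots,\varphi_n^q$ is positive;
\item[(S2)] $M_n^i\ge M_n/(2q)>0$ for all $i$ and $n$.
\end{itemize}
\end{defn}

Given a separated family and a time $t$, let
\[
t^+=\min\{n>t\,:\,Z_ta_n\le M_t/(8q)\},
\]
with $t^+=\infty$ if the scale has no such index. From time $t^+$ on, the term $Z_ta_n$ in Lemma~\ref{lem:layers} is small. The minimality of $t^+$, the inequality $Z_ta_t\ge M_t$ and the fineness of the scale give
\begin{equation}\label{eq:depth}
a_n\ge\frac{M_t}{16qZ_t}\quad\text{for all indices $n$ with $t\le n\le t^+$.}
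\end{equation}

\begin{thm}\label{thm:loss}
Consider a separated family and finite times $t_0$, $t_1=t_0^+$ and $t_2=t_1^+$. Then
\[
M_{t_2}\le\left(1-\frac{(t_2-t_0)^{-1/q}}{16q}\right)M_{t_0}.
\]
\end{thm}

\begin{proof}
Normalize $M_{t_0}=1$, and write
\[
\eta=1-M_{t_2},\qquad\ell=t_2-t_0,\qquad\varepsilon=\frac1{8q}.
\]
We may assume $\eta<\frac14$. By (S2), we then have $M_n^i\ge3\varepsilon$ for all colors $i$ and all $n\in[t_0,t_2]$.

A \emph{run} of color $i$ is a maximal interval of integers $J=[u,v]\subset(t_0,t_2]$ on which $\varphi^i$ is positive. By (S1), distinct runs are disjoint. We will show that every color needs a run during which the scale shrinks considerably, and that some color has to wait through $q-1$ such runs of the others.

\smallskip
\noindent{\bf Step 1: an observation time.} Since $Z_{t_1}a_{t_2}\le\varepsilon<M^i_{t_2}$, Lemma~\ref{lem:layers} shows that every color has a positive floor somewhere in $(t_1,t_2]$. As $q\ge2$, some run ends at a time $n$ with $t_1<n<t_2$. Fix this $n$. No run contains both $n$ and $n+1$, and in the rest of the proof we consider only the runs contained in $(t_0,n]$. For such a run $J$ of color $i$, put
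\[
\rho_J=\sum_{j\in J}\varphi_j^i\,r_{j,n}.
\]
Since $Z_{t_0}a_n\le\varepsilon$, Lemma~\ref{lem:layers} yields
\begin{equation}\label{eq:need}
\sum_{J\text{ of color }i}\rho_J\ge2\varepsilon\quad\text{for every $i$.}
\end{equation}

\smallskip
\noindent{\bf Step 2: the cost of ending a run.} Let $J=[u,v]$ have color $i$, and set
\[
H_J=\max_{j\in J}\varphi_j^i\quad\text{and}\quad\eta_J=H_Ja_v .
\]
As $v<t_2$, maximality gives $\varphi^i_{v+1}=0$. Hence $H_J\le\sum_{u<j\le v+1}\kappa_j^i$ by~\eqref{eq:step}. Using $a_v\le2a_{v+1}$ and~\eqref{eq:step} again, we get $\eta_J\le2(M_u^i-M_{v+1}^i)$. For runs of one color the intervals $(u,v+1]$ are disjoint. Summing over all runs therefore gives
\begin{equation}\label{eq:cost}
\sum_J\eta_J\le2\eta .
\end{equation}
In particular, $\eta>0$.

Next, $\sum_{j\in J}r_{j,n}$ is at most $(a_u-a_v)+a_n\le a_u$, and it is also at most $\ell a_n$. Thus
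\begin{equation}\label{eq:two}
\rho_J\le\eta_J\frac{a_u}{a_v}\quad\text{and}\quad\rho_J\le\ell\,\eta_J\frac{a_n}{a_v}.
\end{equation}

\smallskip
\noindent{\bf Step 3: long runs.} Let $\delta=2\eta/\varepsilon$, and call a run $[u,v]$ \emph{long} if $a_v/a_u<\delta$. By~\eqref{eq:cost} and the first bound in~\eqref{eq:two}, the sum of $\rho_J$ over the runs which are not long is at most $2\eta/\delta=\varepsilon$. So~\eqref{eq:need} implies
\begin{equation}\label{eq:long}
\sum_{J\text{ long, of color }i}\rho_J\ge\varepsilon\quad\text{for every $i$.}
\end{equation}
In particular, each color has a long run.

\smallskip
\noindent{\bf Final step.} Choose the color $i$ whose last long run ends first, say at time $v_*$. The last long runs of the other $q-1$ colors are disjoint subintervals of $(v_*,n]$. Consequently, every long run $[u,v]$ of color $i$ satisfies
\[
\frac{a_n}{a_v}\le\frac{a_n}{a_{v_*}}\le\delta^{q-1}.
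\]
Combining~\eqref{eq:long}, the second bound in~\eqref{eq:two}, and~\eqref{eq:cost}, we obtain
\[
\varepsilon\le2\eta\,\ell\,\delta^{q-1}=\varepsilon\ell\delta^q .
\]
Hence $\eta=\frac12\varepsilon\delta\ge\ell^{-1/q}/(16q)$.
\end{proof}

To iterate the theorem, set $t_0=0$ and $t_{j+1}=t_j^+$ for as long as $t_j$ is finite. If $t_{2j}<\infty$, we call $[t_{2j-2},t_{2j}]$ the $j$th \emph{round} and denote its length by $\ell_j=t_{2j}-t_{2j-2}$. Let
\[
D_n=\log(M_0/M_n).
\]

\begin{cor}\label{cor:iterate}
For a separated family the following hold.
\begin{enumerate}[(a)]
\item If $t_{2k}\le n$, then $\sum_{j=1}^k\ell_j^{-1/q}\le16qD_n$.
\item If $j\ge1$ and $t_j\le n\le t_{j+1}$, then
\[
\frac{a_{t_j}}{a_n}\le32q\,(t_j-t_{j-1})\frac{M_{t_{j-1}}}{M_{t_j}} .
\]
\item If $t_p\le n<t_{p+1}$, then
\[
\log\frac{a_0}{a_n}\le\log\frac{16qZ_0a_0}{M_0}+p\log\frac{32qn}p+D_n,
\]
where the middle term is zero if $p=0$.
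\end{enumerate}
\end{cor}

\begin{proof}
Part (a) follows from Theorem~\ref{thm:loss} and $1-y\le e^{-y}$. Since $\varphi_ka_k\le M_k$, the height bound of Lemma~\ref{lem:layers} gives
\[
Z_{t_j}a_{t_j}\le Z_{t_{j-1}}a_{t_j}+\sum_{t_{j-1}<k\le t_j}\varphi_ka_k\le2(t_j-t_{j-1})M_{t_{j-1}} .
\]
Together with~\eqref{eq:depth}, this proves (b). For (c), split $[0,n]$ at $t_1,\dots,t_p$. Use~\eqref{eq:depth} on the first piece and (b) on the others. The ratios of masses telescope, and $\prod_{j=1}^p(t_j-t_{j-1})\le(n/p)^p$.
\end{proof}

Separated families with bounded $D_n$ arise whenever the dynamics keeps $q$ sets apart.

\begin{lem}\label{lem:family}
Consider a fine scale. Suppose that, for each $n$, we are given disjoint Borel sets $E_n^1,\dots,E_n^q\subset[0,a_n)$ such that $E_{n-1}^i=\pi_n^{-1}E_n^i$. Let $h_0^i\in\cC_0$ have mass $1$ and satisfy $\int_{E_0^i}h_0^i\,dx\ge\frac34$. Then the functions $h_0^i$ start a separated family with $\frac12\le M_n^i\le1$ for all $i$ and $n$. In particular, $D_n\le\log2$.
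\end{lem}

\begin{proof}
Put $\kappa_n^i=0$ if $|E_n^i|>a_n/2$. Otherwise let $\kappa_n^i$ be the floor of $P_nh_{n-1}^i$, so that $\varphi_n^i=0$. The first case occurs for at most one color, which gives (S1).

Let $b_n^i$ be the integral of $h_n^i$ over $[0,a_n)\setminus E_n^i$. In both cases,
\[
b_n^i=b_{n-1}^i-\kappa_n^i(a_n-|E_n^i|)\le b_{n-1}^i-\tfrac12(M_{n-1}^i-M_n^i).
\]
Since $b_n^i\ge0$, we get $1-M_n^i\le2b_0^i\le\frac12$. This also gives (S2).
\end{proof}


\section{Extremal sequences}\label{sec:examples}

Our examples are concatenations of arithmetic progressions. Each progression either leaves a point fixed or sends it past the next $q-1$ progressions, so that $q$ classes of points can leapfrog one another. We begin by choosing the lengths.

\begin{lem}\label{lem:ratios}
Let $\sigma$ be positive and nondecreasing with $\Sigma_q(\sigma)<\infty$. There are integers $w_k\ge2$, $k\ge0$, with $\sum_kw_k^{-1}<\frac12$ and the following property. Writing $W_k=\max_{|j-k|\le q}w_j^q$, for every large $n$ there is a $K$ such that
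\[
\sum_{k<K}W_k\le n\quad\text{and}\quad\sum_{k<K}\log w_k\ge\max\bigl(\sigma_n,n^{1/(q+1)}\bigr).
\]
\end{lem}

\begin{proof}
The series $\Sigma_q$ converges for the sequence $n^{1/(q+1)}$, so we may assume $\sigma_n\ge n^{1/(q+1)}$. Define
\[
k_m=\left\lceil\frac{2(q+1)\sigma_{2^{m+3}}}m\right\rceil\quad\text{and}\quad v_m=\bigl\lfloor(2^m/k_m)^{1/q}\bigr\rfloor .
\]
Then $k_m\to\infty$. By Lemma~\ref{lem:series}(a), $\sum_mk_m^{1+1/q}2^{-m/q}<\infty$, and in particular $k_m=o(2^{m/(q+1)})$. For large $m$ it follows that
\[
v_m\ge2^{m/(q+1)},\qquad v_m^q\le2^m/k_m=o(2^m),\qquad k_m/v_m\le2k_m^{1+1/q}2^{-m/q}.
\]
Let $(w_k)$ consist of consecutive blocks indexed by $m\ge m_0$, where block $m$ repeats the value $v_m$ exactly $k_m$ times. For large $m_0$ we have $\sum_kw_k^{-1}<\frac12$.

In block $m$, we have $W_k=v_m^q$ with at most $2q$ exceptions, and the exceptional values are $o(2^m)$. Enlarging $m_0$, we may assume that the $W_k$ in block $m$ add up to at most $2^{m+1}$. Given $2^{m+2}\le n<2^{m+3}$ with $m\ge m_0$, let $K$ be the total length of the blocks $m_0,\dots,m$. Then $\sum_{k<K}W_k\le2^{m+2}\le n$, while
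\[
\sum_{k<K}\log w_k\ge k_m\frac{m\log2}{q+1}\ge\sigma_{2^{m+3}}\ge\sigma_n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Take $(w_k)$ from Lemma~\ref{lem:ratios}, and put $A_0=1$ and $A_{k+1}=A_k/w_k$. Define a scale in stages: in stage $k$ it descends from $A_k$ to $A_{k+1}$ in equal steps of size $A_{k+q}$. Let $\beta_n=a_{n-1}/a_n\in(1,2]$. Stage $k$ has at most $A_k/A_{k+q}\le W_k$ steps, so $s_n\ge\sigma_n$ for large $n$.

All terms of the scale in stage $k$ are multiples of $A_{k+q}$. The composition of the maps $\pi_n$ in this stage is therefore
\begin{equation}\label{eq:stage}
x\mapsto
\begin{cases}
x & x\in[0,A_{k+1}),\\
x\bmod A_{k+q} & x\in I_k=[A_{k+1},A_k).
\end{cases}
\end{equation}
A point distributed uniformly on $I_k$ stays fixed until stage $k$, after which it is uniform on $[0,A_{k+q})$. It then lies in $I_{k+q}$ with probability $1-w_{k+q}^{-1}$, and conditionally on this it is uniform on $I_{k+q}$.

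For $0\le i<q$, let $E^i$ be the set of those $x$ whose orbit $(\Pi_nx)_n$ visits infinitely many of the intervals $I_k$, all but finitely many of them with $k\equiv i\pmod q$. These are disjoint tail sets, and
\[
|E^i|\ge|I_i|\prod_{j\ge1}\bigl(1-w_{i+jq}^{-1}\bigr)>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(ii)]
Use the same scale with $q=2$ and a constant integer $w_k=w\ge2$. Each stage has $p=w^2-w$ steps, the sequence $\beta$ has period $p$, and $\lambda=(\log w)/p$. By~\eqref{eq:stage},
\[
\widetilde\cL_p1_{[0,1/w)}=\frac1w\quad\text{and}\quad\widetilde\cL_p1_{[1/w,1)}=(w-1)1_{[0,1/w)} .
\]
Thus $f=1-w1_{[0,1/w)}$ satisfies $\widetilde\cL_{kp}f=(-1)^k(1-1/w)^kf$. Since $pR(\lambda)$ is comparable to $1/w$, uniformly in $w$, this settles the case of small $\lambda$. For large $\lambda$, take a constant integer slope $b$ and $f(x)=x-\frac12$. Then $\lambda=\log b$ and $\widetilde\cL_nf=b^{-n}f$.
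\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odometer}(ii)]
Take $(w_k)$ from Lemma~\ref{lem:ratios} again. This time put $A_k=1$ for $k\le0$ and $A_{k+1}=w_kA_k$ for $k\ge0$. Let $G$ ascend from $A_k$ to $A_{k+1}$ in equal steps of size $A_{k+1-q}$. This takes at most $W_k$ steps. Hence $\log G_n\ge\max(\sigma_n,n^{1/(q+1)})$ for large $n$, and~\eqref{eq:gamma} holds.

Let $Y_k$ be the coordinate $X_n$ for which $G_n=A_k$. As in~\eqref{eq:stage}, $Y_{k-1}=Y_k$ if $Y_k<A_{k-1}$, and $Y_{k-1}=Y_k\bmod A_{k-q}$ otherwise. Suppose $Y_k$ is uniform on the integers in $[0,A_k)$. Then $Y_k\ge A_{k-1}$ with probability $1-w_{k-1}^{-1}$. If $k>q$, then conditionally on this event $Y_{k-1}=\dots=Y_{k-q}$ is uniform on the integers in $[0,A_{k-q})$.

Fix $i\in\{1,\dots,q\}$ and let $B^i=\{A_{i-1}\le Y_q<A_i\}$. Iterating the previous observation gives
\[
\nu_{A_k}(B^i)\ge\prod_{j\ge0}(1-w_j^{-1})>\tfrac12\quad\text{for $k=i,\,i+q,\,i+2q,\dots$}
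\]
The set $B^i$ is clopen. By Lemma~\ref{lem:invariant}(b), some invariant probability measure gives it mass greater than $\frac12$, and so does one of its ergodic components. As the sets $B^i$ are disjoint, we obtain $q$ distinct ergodic measures.
\end{proof}


\section{Proofs of the main theorems}\label{sec:proofs}

It remains to prove part (i) of each theorem. In every case we construct a separated family and apply Corollary~\ref{cor:iterate}.

\subsection{Tail sets: proof of Theorem~\ref{thm:main}(i)}

Suppose $E^1,\dots,E^q$ are disjoint tail sets of positive measure. We must show $\Sigma_q(s)<\infty$. This is clear if $s$ is bounded, so assume $a_n\to0$. Refining the scale does not change the tail sigma-algebra. By~\eqref{eq:refine} and Lemma~\ref{lem:series}(b), we may therefore assume that the scale is fine.

Set $E_n^i=E^i\cap[0,a_n)$. Since $E^i$ is a preimage under $\Pi_n$, and $\Pi_n$ is the identity on $[0,a_n)$, we have $E^i=\Pi_n^{-1}E_n^i$. Intersecting with $[0,a_{n-1})$ gives $E_{n-1}^i=\pi_n^{-1}E_n^i$.

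By induction on $n$, the interval $[0,1)$ splits into finitely many intervals, each of which is translated by $\Pi_n$ onto an interval $[0,u)$ with $u\le a_n$. By the Lebesgue density theorem, $E^i$ fills at least three quarters of one of them when $n$ is large. The translation preserves membership in $E^i$. Hence $E^i$ fills at least three quarters of some interval $[0,u_i)$.

Apply Lemma~\ref{lem:family} with $h_0^i=u_i^{-1}1_{[0,u_i)}$. Corollary~\ref{cor:iterate}(a) gives
\[
\sum_j\ell_j^{-1/q}\le16q\log2 .
\]
Let $k(n)$ be the number of rounds completed by time $n$. In Corollary~\ref{cor:iterate}(c) we have $p\le2k(n)+1$, so
\[
s_n\le C(1+k(n))\log n,\qquad n\ge2 .
\]
Lemma~\ref{lem:Carleman} now yields $\Sigma_q(s)<\infty$. \qed

\subsection{The rate: proof of Theorem~\ref{thm:rate}(i)}

All constants in this proof are absolute. Write $s=s_n$ and $L=n+s$, so that
\begin{equation}\label{eq:nR}
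nR(\lambda_n)=\frac{s^{3/2}}{L^{1/2}\bigl(\log(2+n/s)\bigr)^{3/2}}\le2s .
\end{equation}
Refine the finite scale $a_0>\dots>a_n$. By~\eqref{eq:refine}, its last index is $n'\le2L$.

We may assume $\Var(f)=1$, and then $|f|\le1$. Let $V(x)$ be the variation of $f$ on $[x,1)$. The functions
\[
h_0^1=f+V+2\quad\text{and}\quad h_0^2=V+2
\]
belong to $\cC_0$ and have equal masses. Moreover, $Z_0\le7$ and $4\le M_0\le6$. Continue them along the refined scale, letting $\kappa_j^1=\kappa_j^2$ be the smaller of the floors of $P_jh_{j-1}^1$ and $P_jh_{j-1}^2$. Then (S1) holds, the two masses remain equal, and $h_j^1-h_j^2=P_j\cdots P_1f$. In particular, $\|\widetilde\cL_nf\|_1\le M_{n'}$.

If $M_{n'}=0$, we are done. Otherwise we have a separated family with $q=2$. With $D=D_{n'}$, we get $\|\widetilde\cL_nf\|_1\le6e^{-D}$, and it suffices to prove
\begin{equation}\label{eq:goal}
D\ge c\,nR(\lambda_n)-C .
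\end{equation}

Let $t_p\le n'<t_{p+1}$. Corollary~\ref{cor:iterate}(c) gives
\[
s\le\log56+p\log(128L/p)+D .
\]
If $s\le3\log56$ or $D\ge s/3$, then~\eqref{eq:goal} follows from~\eqref{eq:nR}. In the remaining case, $p\ge1$ and $p\log(1/y)\ge s/3$, where $y=p/(128L)\in(0,1)$. Then
\[
y^{1/2}\ge y\log(1/y)\ge\frac s{384L},
\]
so that $\log(1/y)\le2\log(384L/s)$. Hence
\[
p\ge\frac s{6\log(384L/s)}\ge\frac{cs}{\log(2+n/s)} .
\]
By time $n'$ there are $k=\lfloor p/2\rfloor$ completed rounds, of total length at most $2L$. Corollary~\ref{cor:iterate}(a) and Jensen's inequality give
\[
D\ge\frac{k^{3/2}}{32(2L)^{1/2}}\ge\frac{(p/3)^{3/2}}{32(2L)^{1/2}}-1 .
\]
Inserting the lower bound on $p$ proves~\eqref{eq:goal}. \qed

\subsection{Odometers: proof of Theorem~\ref{thm:odometer}(i)}

Lemma~\ref{lem:invariant}(b) and the ergodic decomposition give $N(G)\ge1$. Suppose that $\mu^1,\dots,\mu^q$ are distinct ergodic measures. We must show $\Sigma_q(\log G)<\infty$.

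First insert into $G$ all numbers $2^iG_n$ lying strictly between $G_n$ and $G_{n+1}$. The new coordinates are $X_{n+1}\bmod2^iG_n$, so the space $\cK_G$ is unchanged. If such a coordinate equals $2^iG_n-1$, then $X_n=G_n-1$. By~\eqref{eq:odometer}, the map $\tau$ is thus unchanged too. Condition~\eqref{eq:gamma} persists, and $G_n$ receives an index between $n$ and $n+2\log G_n$. By Lemma~\ref{lem:series}(b), we may assume $G_{n+1}\le2G_n$ for all $n$.

The measures $\mu^i$ are mutually singular. Approximating disjoint sets which carry them by unions of cylinders, we find $n_0\ge1$ and disjoint sets $F^i\subset\{0,\dots,G_{n_0}-1\}$ with $\mu^i(X_{n_0}\in F^i)\ge\frac34$.

Fix $m>n_0$; the constants below do not depend on it. Put $d=m-n_0$, and consider the fine scale
\[
a_j=G_{m-j},\qquad0\le j\le d .
\]
Let $E_d^i=F^i+[0,1)$, and define $E_j^i$ for $j<d$ by taking preimages. By Lemma~\ref{lem:invariant}(a), the functions $h_0^i(x)=\mu^i(X_m=\lfloor x\rfloor)$ belong to $\cC_0$. They have mass $1$, and
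\[
P_j\cdots P_1h_0^i(x)=\mu^i(X_{m-j}=\lfloor x\rfloor).
\]
Hence Lemma~\ref{lem:family} applies and produces a separated family. Since $h_j^i\le P_j\cdots P_1h_0^i$, Lemma~\ref{lem:invariant}(a) and~\eqref{eq:gamma} give
\[
Z_j\le q\sum_{l\ge m-j}G_l^{-1}\le Ca_j^{\gamma-1}.
\]
As $M_t\ge1$, the bound~\eqref{eq:depth} now becomes
\begin{equation}\label{eq:noskip}
\log a_j\ge(1-\gamma)\log a_t-C\quad\text{for $t\le j\le\min(t^+,d)$.}
\end{equation}

Let $t_p$ be the last finite stopping time. List the lengths of the $\lfloor p/2\rfloor$ rounds in \emph{reverse} order, and let $k(n)$ be the corresponding counting function of Lemma~\ref{lem:Carleman}. We claim that
\begin{equation}\label{eq:claim}
\log G_n\le C(1+k(n))\log n,\qquad n_0<n\le m .
\end{equation}
Choose $r$ with $t_r\le m-n<t_{r+1}$, so that $a_{t_r}\ge G_n$. If $r+2>p$, then one or two applications of~\eqref{eq:noskip} give $\log G_{n_0}=\log a_d\ge(1-\gamma)^2\log G_n-C$, and~\eqref{eq:claim} holds. Otherwise, two applications give
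\[
\log a_{t_{r+2}}\ge(1-\gamma)^2\log G_n-C .
\]
For $r+2\le l\le p$, both $t_{l-1}$ and $t_l$ lie in $(m-n,m]$. Corollary~\ref{cor:iterate}(b) therefore yields $a_{t_l}/a_{\min(t_{l+1},d)}\le64qn$. Multiplying these bounds,
\[
\log a_{t_{r+2}}\le\log G_{n_0}+(p-r-1)\log(64qn).
\]
At least $(p-r-3)/2$ rounds begin at or after $t_{r+1}$. They are the last rounds, and their total length is at most $n$. Hence $p-r-1\le2k(n)+2$, which proves~\eqref{eq:claim}.

Finally, Corollary~\ref{cor:iterate}(a) gives $\sum_j\ell_j^{-1/q}\le16q\log2$. By~\eqref{eq:claim} and Lemma~\ref{lem:Carleman},
\[
\sum_{n_0<n\le m}\left(\frac{\log G_n}{n\log n}\right)^{1+\frac1q}\le C .
\]
Letting $m\to\infty$ finishes the proof. \qed


\end{document}
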